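\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\bd{{\partial}}
\def\bi{{\boldsymbol i}}
\def\one{{\boldsymbol 1}}

\begin{document}

\title{Random points on the boundary of a simple polytope:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reitzner, Sch\"utt and Werner determined the asymptotic behavior of the expected number of facets and of the expected volume difference for the convex hull of $N$ uniform points on the boundary of a simple polytope. A short and elementary proof of both results is given, with the same error terms. It also yields the constant for the volume difference in closed form.
\end{abstract}

\section{Introduction and statement of results}

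Let $P\subset\R^n$, $n\ge2$, be an $n$-dimensional polytope, and let $P_N=[X_1,\dots,X_N]$ be the convex hull of $N$ independent random points in $P$. We write $f_\ell$ for the number of $\ell$-dimensional faces, $V_n$ for volume and $\lambda_{n-1}$ for $(n-1)$-dimensional Hausdorff measure. The problem is to describe $\E f_{n-1}(P_N)$ and $\E(V_n(P)-V_n(P_N))$ as $N\to\infty$.

For uniform points in the \emph{interior}, the study of this problem goes back to R\'enyi and Sulanke \cite{RS}. Affentranger and Wieacker \cite{AW} treated simple polytopes, those in which every vertex lies in exactly $n$ facets, and B\'ar\'any and Buchta \cite{BB} treated arbitrary polytopes. The two expectations have the orders $(\ln N)^{n-1}$ and $N^{-1}(\ln N)^{n-1}$. For points on the \emph{boundary} of a smooth convex body, the volume difference has order $N^{-2/(n-1)}$, see Sch\"utt and Werner \cite{SW} and Reitzner \cite{Re}.

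From now on $P$ is simple and the $X_j$ are uniform on its boundary $\bd P$. The following two theorems are due to Reitzner, Sch\"utt and Werner \cite{RSW}.

\begin{theorem}\label{th:facets}
For $n\ge2$ there is a constant $c_n>0$ such that every simple polytope $P\subset\R^n$ satisfies
$$
\E f_{n-1}(P_N)=c_nf_0(P)(\ln N)^{n-2}\big(1+O((\ln N)^{-1})\big).
$$
\end{theorem}

\begin{theorem}\label{th:vol}
For $n\ge3$ and every simple polytope $P\subset\R^n$ there is a constant $c_{n,P}>0$ such that
$$
\E(V_n(P)-V_n(P_N))=c_{n,P}\,N^{-\frac n{n-1}}\big(1+O(N^{-\frac1{(n-1)(n-2)}})\big).
$$
For $n=2$, where the last exponent is undefined, the formula holds with relative error $O(N^{-1})$.
\end{theorem}

The proof in \cite{RSW} rests on an integral-geometric formula of Z\"ahle \cite{Za}, on estimates for the angle factors in that formula, and on the asymptotic expansion of a family of $n$-fold integrals, which takes three appendices. A detailed account of Theorem \ref{th:facets} for the three-dimensional cube was given by Onstwedder \cite{On}.

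The proof below needs none of these ingredients. It is based on three observations.
\begin{itemize}
\item Near a vertex, stretching the edges multiplies the surface measure of each facet by a constant. This determines the distribution of the hyperplane through $n$ random points.
\item If the intercepts of this hyperplane on the edges are ordered and their consecutive ratios are taken as variables, then the factor $(\ln N)^{n-2}$ appears as the volume of a simplex.
\item The facets of $P_N$ which do not stay near a vertex can be counted by enclosing them in boxes, without knowing the distribution of their hyperplanes.
\end{itemize}

Several ideas come from earlier work. Summing over the possible facets is the method of \cite{RS}. Affine coordinates at the vertices, and the simplices joining a facet of $P_N$ to a vertex of $P$, are used in \cite{AW} and \cite{RSW}. From \cite{RSW} we also take the normalization of these coordinates, the division of the hyperplanes into two classes, the ordering of the variables, and the substitution in Lemma \ref{le:gamma}. The boxes are an elementary form of the cap coverings of B\'ar\'any and Larman \cite{BL}, and logarithmic coordinates at a vertex occur in the work of Calka and Yukich \cite{CY}. No result of these papers is assumed.

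The constant $c_n$ is given by \eqref{eq:cn} below, and $c_{n,P}$ can be evaluated completely. Let $\delta_v$ be the absolute value of the determinant of the unit normals of the $n$ facets at the vertex $v$, and put $\gamma=\frac n{n-1}$. Then
\begin{equation}\label{eq:cnP}
c_{n,P}=\frac{\Gamma(\frac1{n-1})^n\,\Gamma(n+\gamma)}{n!\,n^{n-1}(2n-1)\,\Gamma(\gamma)}\,
\big((n-1)!\,\lambda_{n-1}(\bd P)\big)^{\gamma}\sum_v\delta_v^{\frac1{n-1}} .
\end{equation}

Section \ref{sec:tools} introduces the coordinates and proves two integral formulas. Section \ref{sec:proof} reduces each theorem to a main term and an error term, and then treats these terms. The appendix, which is not needed for the theorems, verifies \eqref{eq:cnP}. The letter $c$ stands for positive constants that may change from line to line. Like the constants in $O(\cdot)$, they may depend on $P$.

\section{Tools}\label{sec:tools}

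We assume $n\ge3$ and $N\ge2n$; the planar case is settled in Section \ref{ssec:plane}. Let $\mu$ be the uniform probability measure on $\bd P$.

At each vertex $v$ we use affine coordinates with origin $v$ whose basis vectors $e_1,\dots,e_n$ point along the edges at $v$. Then $P\subset\R_+^n$, and the facets through $v$ are $F_i=P\cap\{x_i=0\}$. We choose the $e_i$ so short that the simplices $\Delta_v=[0,e_1,\dots,e_n]$ are pairwise disjoint, lie in $P$, and meet only the facets through $v$.

Replacing each $e_j$ by $\theta_je_j$ multiplies $a_i=\mu(\Delta_v\cap F_i)$ by $\prod_{j\ne i}\theta_j$. Taking $\theta_j=a_j\le 1$, we may therefore assume that all $a_i$ have the same value $a=a_v$. Clearly $na\le1$. Denote by $d_v$ the Euclidean volume of the coordinate cube $[0,1]^n$, and fix $R\ge2$ such that $P\subset[0,R]^n$ in each of these coordinate systems.

For $t\in(0,\infty]^n$ define the hyperplane with intercepts $t$ and the corresponding \emph{cap at $v$} by
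$$
H(t)=\Big\{x:\sum_i\frac{x_i}{t_i}=1\Big\},\qquad
C(t)=\Big\{x\in P:\sum_i\frac{x_i}{t_i}<1\Big\}.
$$
Every nonempty intersection of $P$ with an open halfspace $\{\ell<h\}$ is a cap at some vertex, namely at a vertex where the linear function $\ell$ is minimal. A cap is \emph{free} if it contains no $X_j$. It is \emph{short} if $t\in(0,1]^n$, and \emph{long} otherwise. For finite $t$ put
$$
s_i=s_i(t)=a\prod_{j\ne i}t_j,\qquad s=(s_1,\dots,s_n),\qquad S=S(t)=\sum_is_i .
$$
A short cap lies in $\Delta_v$ and has measure $\mu(C(t))=S(t)$. We abbreviate $\prod_i dt_i/t_i$ by $dt/t$.

\begin{lemma}\label{le:gamma}
For $k\ge2$ and $b>0$,
$$
\int_{\R_+^k}\exp\Big(-b\sum_{i=1}^k\prod_{j\ne i}y_j\Big)\,dy
=\frac1{k-1}\,\Gamma\Big(\frac1{k-1}\Big)^k\,b^{-\frac k{k-1}} .
$$
\end{lemma}

\begin{proof}
The substitution $z_i=\prod_{j\ne i}y_j$ is linear in the logarithms, with determinant $\pm(k-1)$, and $\prod y_i=\prod z_i^{1/(k-1)}$. Thus $dy=\frac1{k-1}\prod z_i^{1/(k-1)-1}\,dz$, and the integral factorizes.
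\end{proof}

Dropping the summand $s_n$ from $S$ and taking $k=n-1$, we obtain
\begin{equation}\label{eq:edge}
\int_{\R_+^{n-1}}e^{-bS(y_1,\dots,y_{n-1},h)}\,dy\le c\,(bh)^{-\frac{n-1}{n-2}}
\qquad(b,h>0).
\end{equation}

A hyperplane through the interior of $P$ has $\mu$-measure zero. Hence almost surely every facet $F\not\subset\bd P$ of $P_N$ contains exactly $n$ of the $X_j$, and these do not all lie in one facet of $P$. We call such a facet \emph{short at $v$} (\emph{long at $v$}) if $F\subset H(t)$ for a free short (long) cap $C(t)$ at $v$. Let $X_F$ be the matrix whose rows are the coordinates of the vertices of $F$, and set
$$
I_v^k=\E\sum_{F\text{ short at }v}|\det X_F|^k,\qquad k=0,1 .
$$

Let $\pi_i$ be the uniform distribution on $\{z\in\R_+^n:z_i=0,\ \sum z_j=1\}$. For $\bi\in\{1,\dots,n\}^n$ let $Z_\bi$ be the random matrix with independent rows of distributions $\pi_{i_1},\dots,\pi_{i_n}$, and define
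$$
p_k(s)=(n-1)^n\sum_{\bi}\E|\det Z_\bi|^{k+1}\,s_{i_1}\cdots s_{i_n}.
$$
This is a symmetric homogeneous polynomial of degree $n$ with nonnegative coefficients, and it does not depend on $P$. The coefficient of $s_1^n$ is zero, because $Z_{(1,\dots,1)}$ has a zero column. The coefficient of $s_1^{n-1}s_2$ is positive, because the identity matrix lies in the support of $Z_{(2,1,\dots,1)}$.

\begin{lemma}\label{le:short}
For $k=0,1$,
$$
I_v^k=\binom Nn\int_{(0,1]^n}p_k(s)\,(1-S)^{N-n}\,(t_1\cdots t_n)^k\,\frac{dt}t .
$$
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the multiple of Lebesgue measure on $\R_+^n\cap\{x_i=0\}$ that agrees with $\mu$ on $\Delta_v\cap F_i$. In polar coordinates $x=rz$ it equals $(n-1)a\,r^{n-2}\,dr\,\pi_i(dz)$. Fix $\bi$, and consider the measure
$$
|\det X|^k\,\sigma_{i_1}(dx^1)\cdots\sigma_{i_n}(dx^n)
$$
on matrices $X$ with rows $x^j=r_jz^j$. Restrict it to those $X$ whose rows span a hyperplane $H(t)$ with $t\in(0,\infty)^n$, and let $\nu_\bi$ be its image under $X\mapsto t$.

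Put $u_i=1/t_i$. For a fixed invertible matrix $Z$ with rows $z^j$, the relation between $r$ and $u$ is $1/r_j=\langle z^j,u\rangle$. This is a linear substitution, so $\prod r_j^{-2}dr_j=|\det Z|\,du$. Moreover $\det X=\det Z\prod r_j$. In the variable $u$, the measure $\nu_\bi$ therefore has the continuous density
$$
((n-1)a)^n\;\E\Big(|\det Z_\bi|^{k+1}\prod_j\langle z^j,u\rangle^{-n-k}\Big).
$$
Since $du/u=dt/t$, it has a continuous density $\varphi_\bi$ with respect to $dt/t$, and at $\one=(1,\dots,1)$ we have $\varphi_\bi(\one)=((n-1)a)^n\,\E|\det Z_\bi|^{k+1}$.

Now stretch the axes by factors $\theta_1,\dots,\theta_n$. This multiplies $t_i$ by $\theta_i$ and preserves $dt/t$. It multiplies $\det X$ by $\prod\theta_i$, and the $\sigma_i$-measure of every set by $s_i(\theta)/a$. Hence
$$
\varphi_\bi(\theta)=\varphi_\bi(\one)\,(\theta_1\cdots\theta_n)^k\prod_j\frac{s_{i_j}(\theta)}a,
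\qquad\text{so}\qquad
\sum_\bi\varphi_\bi(t)=p_k(s)\,(t_1\cdots t_n)^k .
$$
Finally, $n$ points of $\R_+^n$ spanning $H(t)$ with $t\in(0,1]^n$ lie in $\Delta_v$, where $\mu=\sum\sigma_i$. If they are $n$ of the $X_j$, they form a short facet exactly when the other $N-n$ points avoid $C(t)$. This has probability $(1-S)^{N-n}$.
\end{proof}

\section{Proof of Theorem \ref{th:facets} and Theorem \ref{th:vol}}\label{sec:proof}

\subsection{The number of facets}

At most $f_{n-1}(P)$ facets of $P_N$ lie in $\bd P$. Every other facet is short or long at some vertex. No facet is short at two vertices, since the $\Delta_v$ are disjoint. If $E_v$ denotes the expected number of long facets at $v$, then
$$
0\le\E f_{n-1}(P_N)-\sum_vI_v^0\le f_{n-1}(P)+\sum_vE_v .
$$
In Sections \ref{ssec:main} and \ref{ssec:error} we show that
\begin{align}
I_v^0&=c_n(\ln N)^{n-2}+O((\ln N)^{n-3}),\label{eq:I0}\\
E_v&=O((\ln N)^{n-3}),\label{eq:E}
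\end{align}
with $c_n>0$ depending only on $n$. This gives Theorem \ref{th:facets}.

\subsection{The volume difference}

Consider the simplices $[F,v]$, where $v$ is a vertex of $P$ and $F$ is short at $v$. Their interiors lie in $P\setminus P_N$ and are pairwise disjoint. Indeed, for different vertices they lie in different $\Delta_v$, and a ray from $v$ through the interior of $[F,v]$ first meets $P_N$ in the relative interior of $F$. Let $D_N$ be the set of interior points of $P$ that lie neither in $P_N$ nor in one of these simplices. Since $V_n([F,v])=d_v|\det X_F|/n!$,
\begin{equation}\label{eq:decomp}
\E(V_n(P)-V_n(P_N))=\sum_v\frac{d_v}{n!}\,I_v^1+\E V_n(D_N).
\end{equation}

\begin{lemma}\label{le:cover}
Almost surely every point of $D_N$ lies in a free long cap.
\end{lemma}

\begin{proof}
Let $x\in D_N$. By separation, $x$ lies in a free cap at some vertex $v$. In the coordinates at $v$, the point $x$ has positive entries and lies outside the polyhedron $Q=P_N+\R_+^n$.

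The facets of $Q$ are given by inequalities $\langle u,y\rangle\ge h$ with $u\in\R_+^n\setminus\{0\}$. Choose a facet $F$ for which $\kappa=h/\langle u,x\rangle$ is largest. Then $\kappa>1$ and $\kappa x\in F$, and with $t_i=h/u_i$ the cap $C(t)$ is free and contains $x$.

Suppose this cap is short. Then all $u_i$ are positive, so $F=Q\cap H(t)=P_N\cap H(t)$. Thus $F$ is a short facet of $P_N$ at $v$ and $x\in[F,v]$, contrary to $x\in D_N$.
\end{proof}

In Sections \ref{ssec:main} and \ref{ssec:error} we show that
\begin{align}
I_v^1&=b_vN^{-\frac n{n-1}}+O(N^{-\frac{n-1}{n-2}}),\label{eq:I1}\\
\E V_n(D_N)&=O(N^{-\frac{n-1}{n-2}}),\label{eq:D}
\end{align}
with $b_v>0$. Because $\frac{n-1}{n-2}-\frac n{n-1}=\frac1{(n-1)(n-2)}$, Theorem \ref{th:vol} then follows from \eqref{eq:decomp}.

\subsection{The main terms}\label{ssec:main}

\begin{proof}[Proof of \eqref{eq:I0}]
By symmetry we may restrict the integral in Lemma \ref{le:short} to $t_1\le\dots\le t_n\le1$ and multiply by $n!$. As new variables we take
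$$
r=S(t),\qquad \rho_i=\frac{t_{i-1}}{t_i}=\frac{s_i}{s_{i-1}}\in(0,1],\quad i=2,\dots,n .
$$
With $w=1+\rho_2+\rho_2\rho_3+\dots+\rho_2\cdots\rho_n\in[1,n]$ we have
$$
s=\frac rw\,(1,\rho_2,\rho_2\rho_3,\dots,\rho_2\cdots\rho_n),\qquad
\frac rw=s_1=a\,t_n^{n-1}\rho_3\rho_4^2\cdots\rho_n^{n-2}.
$$
For fixed $\rho$, the variable $r$ is proportional to $t_n^{n-1}$, so $\frac{dt}t=\frac1{n-1}\frac{dr}r\frac{d\rho}\rho$. Put $y_i=-\ln\rho_i\ge0$ for $i\ge3$. The only remaining constraint, $t_n\le1$, becomes
\begin{equation}\label{eq:constraint}
y_3+2y_4+\dots+(n-2)y_n\le\ln(aw/r).
\end{equation}

Since $p_0$ has no term $s_1^n$, we can write $p_0(s)=r^n\rho_2\,g(\rho)$ with $g$ smooth on $[0,1]^{n-1}$. For $\rho_3=0$ the function $g$ depends only on $\rho_2$. Therefore
$$
g(\rho)=g_0(\rho_2)+O(e^{-y_3}),\qquad
g_0(\rho_2)=\frac{p_0(1,\rho_2,0,\dots,0)}{\rho_2(1+\rho_2)^n}.
$$
We arrive at
$$
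I_v^0=(n-2)!\int_0^1\Phi(r)\;n\binom Nnr^{n-1}(1-r)^{N-n}\,dr ,
$$
where $\Phi(r)$ is the integral of $g\,d\rho_2\,dy_3\cdots dy_n$ over the set defined by \eqref{eq:constraint}.

Let $L=\ln(1/r)$. The right side of \eqref{eq:constraint} lies between $L+\ln a$ and $L$. So, for each $\rho_2$, the range of $y$ is the simplex $\{y\in\R_+^{n-2}:\sum(i-2)y_i\le L\}$ with a set of volume $O(L^{n-3})$ removed. This simplex has volume $L^{n-2}/((n-2)!)^2$, and the integral of $e^{-y_3}$ over it is at most $L^{n-3}$. Hence, uniformly in $0<r<1$,
\begin{equation}\label{eq:cn}
(n-2)!\,\Phi(r)=c_nL^{n-2}+O(L^{n-3}),\qquad
c_n=\frac1{(n-2)!}\int_0^1g_0(\rho)\,d\rho .
\end{equation}
The constant $c_n$ depends only on $n$, and it is positive because $p_0$ contains the monomial $s_1^{n-1}s_2$.

It remains to average \eqref{eq:cn} with respect to the beta density $n\binom Nnr^{n-1}(1-r)^{N-n}$. Under this distribution $x=Nr$ has density at most $x^{n-1}e^{-x/2}$, so every moment of $|\ln x|$ is bounded uniformly in $N$. Expanding the powers of $L=\ln N-\ln x$ gives \eqref{eq:I0}.
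\end{proof}

\begin{proof}[Proof of \eqref{eq:I1}]
By Lemma \ref{le:short}, $I_v^1$ is the integral over $(0,1]^n$ of
$$
\binom Nnp_1(s)(1-S)^{N-n}\,dt .
$$
We enlarge the range of integration to $\{S\le1\}$. On this set the integrand is at most $c(NS)^ne^{-NS/2}\le ce^{-NS/4}$, and on the added part some $t_i$ exceeds $1$. By \eqref{eq:edge} the integral changes by at most
$$
c\int_1^\infty(Nh)^{-\frac{n-1}{n-2}}\,dh=O(N^{-\frac{n-1}{n-2}}).
$$
The number $M=\int_{\{S\le1\}}p_1(s)\,dt$ is positive, and it is finite by Lemma \ref{le:gamma} with $k=n$. By homogeneity, $\int_{\{S\le r\}}p_1(s)\,dt=Mr^{n+\gamma}$, where $\gamma=\frac n{n-1}$. The enlarged integral therefore equals
$$
\binom NnM(n+\gamma)\int_0^1r^{n+\gamma-1}(1-r)^{N-n}\,dr
=b_v\,\frac{\Gamma(N+1)}{\Gamma(N+1+\gamma)},
$$
with $b_v=M\,\Gamma(n+\gamma+1)/n!$. The last quotient of Gamma functions is $N^{-\gamma}+O(N^{-\gamma-1})$, and $\gamma+1>\frac{n-1}{n-2}$.
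\end{proof}

\subsection{The error terms}\label{ssec:error}

\begin{proof}[Proof of \eqref{eq:E}]
At the cost of a factor $n!$, we count only the long facets $F\subset H(t)$ with $t_1\le\dots\le t_n$. Let $\tau_i$ be the largest of the numbers $1,\frac12,\frac14,\dots$ that does not exceed $t_i$. Then $\tau_1\le\dots\le\tau_n=1$, the short cap $C(\tau)$ is free, and $F$ lies in the box $B=\prod_i[0,R\tau_i]$.

Write $s_i=s_i(\tau)$, so that $s_1\ge\dots\ge s_n$. Clearly $\mu(B\cap F_i)\le cs_i$. If $G$ is a facet of $P$ not containing $v$, then the pyramid with base $B\cap G$ and apex $v$ lies in $B$, and its height does not depend on $\tau$. Thus $\mu(B\cap G)\le c\,\tau_1\cdots\tau_n\le cs_2$. Altogether,
$$
\mu(B)\le cs_1,\qquad \mu(B\setminus F_1)\le cs_2=c\,\frac{\tau_1}{\tau_2}\,s_1,\qquad \mu(C(\tau))\ge s_1 .
$$
At least one vertex of $F$ lies outside $F_1$. So the expected number of facets with a given $\tau$ is at most
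$$
\binom Nn\,n\,\mu(B\setminus F_1)\,\mu(B)^{n-1}(1-s_1)^{N-n}
\le c\,\frac{\tau_1}{\tau_2}\,(Ns_1)^ne^{-Ns_1/2}.
$$
Here $s_1=a\tau_2\cdots\tau_{n-1}$ does not involve $\tau_1$, and the sum of $\tau_1/\tau_2$ over $\tau_1\le\tau_2$ is $2$. For each integer $m\ge0$, at most $(m+1)^{n-3}$ choices of $\tau_2,\dots,\tau_{n-1}$ give $s_1=a2^{-m}$. Writing $m=\lfloor\log_2N\rfloor+j$, we obtain
\begin{align*}
E_v&\le c\sum_{m\ge0}(m+1)^{n-3}(N2^{-m})^ne^{-aN2^{-m-1}}\\
&\le c\,(\ln N)^{n-3}\sum_{j\in\mathbb Z}(1+|j|)^{n-3}\,2^{-jn}e^{-a2^{-j-1}},
\end{align*}
and the last series converges.
\end{proof}

\begin{proof}[Proof of \eqref{eq:D}]
By Lemma \ref{le:cover}, a point $x\in D_N$ lies in a free cap $C(t)$ at some vertex $v$ with some $t_i>1$, say $t_n>1$. Put $y_j=x_j/R\le1$ for $j<n$. Since $y_j\le x_j<t_j$, the short cap $C(y_1,\dots,y_{n-1},1)$ is free as well. For fixed $x$ and $v$ this has probability at most $e^{-NS(y_1,\dots,y_{n-1},1)}$. We integrate over $x\in[0,R]^n$ and sum over $v$ and $i$. By \eqref{eq:edge},
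\[
\E V_n(D_N)\le\sum_vn\,d_vR^n\int_{(0,1]^{n-1}}e^{-NS(y_1,\dots,y_{n-1},1)}\,dy
=O(N^{-\frac{n-1}{n-2}}).\qedhere
\]
\end{proof}

\subsection{The planar case}\label{ssec:plane}

Let $n=2$. Outside an event of probability $O(e^{-cN})$, every edge of $P$ contains at least two of the $X_j$. Then $P_N$ has $2f_0(P)$ edges, which proves Theorem \ref{th:facets} with $c_2=2$.

In the same situation $P\setminus P_N$ consists of one triangle at each vertex $v$. Its area is $\frac12\delta_v\ell_v\ell_v'$, where $\ell_v$ and $\ell_v'$ are the arc lengths from $v$ to the nearest $X_j$ in the two directions. These are the first and last spacings of $N$ uniform points in an interval of length $\lambda_1(\bd P)$. Hence
$$
\E(V_2(P)-V_2(P_N))=\frac{\lambda_1(\bd P)^2}{2(N+1)(N+2)}\sum_v\delta_v+O(e^{-cN}).
$$
This proves Theorem \ref{th:vol} and \eqref{eq:cnP} for $n=2$.

\appendix
\section{The value of $c_{n,P}$}

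Let $n\ge3$. By \eqref{eq:decomp} and the proof of \eqref{eq:I1},
\begin{equation}\label{eq:app}
c_{n,P}=\sum_v\frac{d_v}{(n!)^2}\int_{\R_+^n}p_1(s)\,e^{-S}\,dt .
\end{equation}
Suppose first that $S=1$. Then $p_1(s)=(n-1)^n\,\E(\det Z)^2$, where the rows of $Z$ are independent with distribution $\sum s_i\pi_i$. Expanding the determinant gives the classical identity $\E(\det Z)^2=n!\det\Sigma$, where $\Sigma$ is the matrix of second moments of a row.

Under $\pi_i$ we have $\E z_j^2=\frac2{n(n-1)}$ and $\E z_jz_l=\frac1{n(n-1)}$ for distinct $j,l\ne i$. With $q=\one-s$ and $I$ the identity matrix, it follows that $n(n-1)\Sigma=I+qq^T-ss^T$. The determinant of this matrix is
$$
(1+\|q\|^2)(1-\|s\|^2)+\langle q,s\rangle^2=n(1-\|s\|^2).
$$
By homogeneity we obtain, for all $s$,
$$
p_1(s)=n!\,n^{1-n}S^{n-2}\sum_{i\ne j}s_is_j .
$$
As in Lemma \ref{le:gamma}, $dt=\frac{a^{-\gamma}}{n-1}\prod s_i^{1/(n-1)-1}\,ds$. So the integral in \eqref{eq:app} is a Dirichlet integral, with value
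$$
a^{-\gamma}\,\frac{n!\,\Gamma(\frac1{n-1})^n\,\Gamma(n+\gamma)}{n^{n-1}(2n-1)\,\Gamma(\gamma)} .
$$

Finally, each facet of the coordinate cube at $v$ has Euclidean area $A=(n-1)!\,a\,\lambda_{n-1}(\bd P)$. The Euclidean scalar product of $e_i$ with the inner unit normal of $F_j$ is therefore $d_v/A$ for $i=j$, and zero otherwise. Taking determinants gives $d_v\delta_v=(d_v/A)^n$, that is, $d_v=A^\gamma\delta_v^{1/(n-1)}$. Inserting this in \eqref{eq:app} yields \eqref{eq:cnP}.

\begin{thebibliography}{99}

\bibitem{AW} F. Affentranger and J. A. Wieacker, On the convex hull of uniform random points in a simple $d$-polytope. \emph{Discrete Comput. Geom.} 6 (1991), 291--305.

\bibitem{BB} I. B\'ar\'any and C. Buchta, Random polytopes in a convex polytope, independence of shape, and concentration of vertices. \emph{Math. Ann.} 297 (1993), 467--497.

\bibitem{BL} I. B\'ar\'any and D. G. Larman, Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika} 35 (1988), 274--291.

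\bibitem{CY} P. Calka and J. E. Yukich, Variance asymptotics and scaling limits for random polytopes. \emph{Adv. Math.} 304 (2017), 1--55.

\bibitem{On} M. Onstwedder, \emph{Random polytopes with vertices on the boundary of a ball or a cube}. Master's thesis, University of Groningen, 2022.

\bibitem{Re} M. Reitzner, Random points on the boundary of smooth convex bodies. \emph{Trans. Amer. Math. Soc.} 354 (2002), 2243--2278.

\bibitem{RSW} M. Reitzner, C. Sch\"utt and E. M. Werner, The convex hull of random points on the boundary of a simple polytope. \emph{Discrete Comput. Geom.} 69 (2023), 453--504; arXiv:1911.05917.

\bibitem{RS} A. R\'enyi and R. Sulanke, \"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 2 (1963), 75--84.

\bibitem{SW} C. Sch\"utt and E. Werner, Polytopes with vertices chosen randomly from the boundary of a convex body. In: \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807, Springer, 2003, 241--422.

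\bibitem{Za} M. Z\"ahle, A kinematic formula and moment measures of random sets. \emph{Math. Nachr.} 149 (1990), 325--340.

\end{thebibliography}

\end{document}
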